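# Exact separation of the Mott lobes in a tunable state-dependent hexagonal optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground-state phase diagram of bosons in a state-dependent hexagonal optical lattice without truncating in the hopping. We prove that Mott lobes $(n_A,n_B)$ and $(n_A',n_B')$ of equal filling never merge if $n_A-n_A'$ is not a multiple of three. The charge gap closes on every path between them, for arbitrary hopping, site offset and sublattice repulsions. On a torus of side $L$ it falls to at most $O(\sqrt{\ln L/L})$. This excludes both a crossover and a direct transition across which the gas stays incompressible. The separation of lobes and the detachment of Mott islands, previously obtained from third-order Landau theory and from simulations, are therefore exact. We also confine the gap closings to explicit windows.

## I. Introduction

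Cold atoms in hexagonal optical lattices realize the geometry of graphene with adjustable parameters. In the state-dependent lattice [1], the energy offset $\epsilon$ between the two sublattices is set by the lattice depth and by an effective magnetic quantum number $m$. The offset competes with the repulsion $U$ and produces Mott phases with different sublattice occupations $(n_A,n_B)$.

The phase diagram was computed with the cluster Gutzwiller method [2]. Yue et al. [3] obtained it analytically from the generalized effective-potential Landau theory (GEPLT) [4], through third order in the hopping $J$. They found separate lobes in the $\epsilon/U$–$J/U$ plane, a $(2,1)$ island at $m=0.1$, and $(n,n)$ lobes that widen with $J/U$ at $m=0.02$. Quantum Monte Carlo has since found a superfluid between the $(1,1)$ and $(2,0)$ lobes [5] and has been extended to continuous space [6]. These results are approximate or numerical. Lobes of equal filling have the same symmetry, so Landau's symmetry argument does not prevent them from merging at larger hopping or meeting in a level crossing.

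So far, rigorous methods have not settled this question. Perturbative methods establish Mott phases at small hopping [7]. Reflection positivity gives an intervening condensate for hard-core bosons on hypercubic lattices [8], but it needs particle–hole symmetry. A threefold axis is known to quantize the polarization of band insulators [9], and related invariants are used to classify interacting insulators [10,11]. The closest rigorous work is that of Tasaki [12], who used the twist operator [13] to prove gap closings in one dimension. In two dimensions that operator does not concentrate near a single phase. Index theorems in higher dimensions [14] assume bounded interactions and concern the spectral gap, whose closing need not close a Mott plateau.

In this paper we prove that the Mott plateau itself closes. The main new tool is a corrected twist operator, whose fluctuation is controlled by the superfluid stiffness. We combine it with auxiliary correlation inequalities, proved below. Their proof adapts the loop representations of quantum spin systems [15] and the Simon–Lieb inequality [16], which Heeney, Lis, Ryan and Ueltschi recently established for dimers and the spin-½ XY model [17].

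## II. The model and method

### A. Hamiltonian and Mott lobes

Let $\mathbf e_1,\mathbf e_2$ be primitive vectors at $60^\circ$, with the origin at a hexagon centre. The sites are
$$\mathbf r=m_1\mathbf e_1+m_2\mathbf e_2+\tfrac s3(\mathbf e_1+\mathbf e_2),\qquad m_1,m_2\in\mathbb Z_L,\quad L\ge 9,$$
with $s=1$ on sublattice A and $s=2$ on B. The B site of cell $(m_1,m_2)$ is joined to the A sites of cells $(m_1,m_2)$, $(m_1+1,m_2)$ and $(m_1,m_2+1)$. The Hamiltonian is
$$H=-J\sum_{(u,v)}a_v^\dagger a_u+\sum_x\Big[\frac{U_x}{2}n_x(n_x-1)+\epsilon_xn_x\Big].\tag{1}$$
Here $(u,v)$ runs over ordered neighbours, $J\ge0$, $\epsilon_A=0$ and $\epsilon_B=\epsilon$. The repulsions $U_A,U_B>0$ need not be equal. We write $\lambda=(J,U_A,U_B,\epsilon)$ and $K=H-\mu\hat N$.

Fix an integer filling $\nu\ge1$ per cell and put $N=\nu L^2$. Let $E_M$ be the lowest energy of $H$ with $M$ particles. The plateau edges and the charge gap are
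$$\mu_-=\max_{M<N}\frac{E_N-E_M}{N-M},\qquad \mu_+=\inf_{M>N}\frac{E_M-E_N}{M-N},\qquad \Delta_L=\max(0,\mu_+-\mu_-).$$
For $\mu_-<\mu<\mu_+$, the operator $K$ has a unique ground state $\psi$. For $J>0$ it is strictly positive in the $N$-particle occupation basis, by the Perron–Frobenius theorem, and hence invariant under the symmetries of $H$. We denote by $\gamma$ the gap of $H$ within the $N$-particle sector.

In the atomic limit $J=0$, $\psi$ is a Fock state $(n_A,n_B)$ with $n_A+n_B=\nu$. The parameters giving one such state form a convex set. The Mott region is
$$\mathcal M_\nu=\{\lambda:\ \liminf_{L\to\infty}\Delta_L(\lambda)>0\}.$$
The **lobe** $(n_A,n_B)$ is the connected component of $\mathcal M_\nu$ that contains the corresponding atomic set.

At inverse temperature $\beta$ define
$$G(x,t;y,t')=\langle T\,a_x(t)a_y^\dagger(t')\rangle\ge0,\qquad g(x,y)=\int_0^\beta G(x,t;y,0)\,dt,\qquad \chi=\max_x\sum_y g(x,y).$$
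The function $g$ is symmetric. The Cauchy–Schwarz inequality and convexity in $t$ of $G(x,t;x,0)$ give
$$G\le1+\max_x\langle n_x\rangle.\tag{2}$$
Inside a plateau these quantities have ground-state limits as $\beta\to\infty$ at fixed $L$.

### B. Inequalities from two copies

Consider two models $K,K'$ on any finite set of sites. They have the same on-site terms and symmetric hoppings $J_{uv},J'_{uv}\ge0$. Primes refer to the second model.

**Lemma 1.** (a) For $0<t<\beta$,
$$\big|\langle(a_u^\dagger a_v)(t)\,a_x^\dagger a_y\rangle-\langle a_u^\dagger a_v\rangle\langle a_x^\dagger a_y\rangle\big|\le G(v,t;x,0)\,G(y,0;u,t).\tag{3}$$

(b) If $J_{uv}=J'_{uv}$ for all $u,v$ in a set $S$, and $x\in S$, then
$$g(y,x)\le \mathbf 1_{y\in S}\,g'(y,x)+\sum_{u\in S,\,v\notin S}\big[J_{uv}\,g(y,v)\,g'(u,x)+J'_{uv}\,g(y,u)\,g'(v,x)\big].\tag{4}$$

(c) For model (1), $\gamma\ge\Delta_L$.

*Proof.* Give the copies colours $\sigma=\pm$, with $c_{x+}=a_x$ and $c_{x-}=a'_x$. Let $K_0$ be the on-site part of $K$ evaluated at the total occupation $n_x+n'_x$. Then
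$$K+K'=K_0-\sum_x\frac{U_x}{4}\sum_{\sigma,\tau}\big(c^\dagger_{x\sigma}c^\dagger_{x,-\sigma}\big)\big(c_{x\tau}c_{x,-\tau}\big)-\sum_{(u,v)}\big(J_{uv}a_v^\dagger a_u+J'_{uv}a_v'^\dagger a'_u\big),\tag{5}$$
because the middle term is $-\sum_xU_xn_xn'_x$. Expand the trace defining a correlation function around $K_0$. The Dyson series converges at each total particle number. All its terms are nonnegative, so they may be rearranged.

Each term contains the trace of a word in $c$, $c^\dagger$ and $e^{-tK_0}$, which factorizes over sites. On one site, the $M$-boson space is the symmetric part of $(\mathbb C^2)^{\otimes M}$. On this space:

- $e^{-tK_0}$ is a positive scalar;
- $c_\sigma$ contracts one factor with $\langle\sigma|$ and multiplies by $\sqrt M$;
- $c^\dagger_\sigma$ appends $|\sigma\rangle$, symmetrizes and multiplies by $\sqrt{M+1}$.

Write every symmetrizer, including the one in the trace, as an average of permutations. The trace becomes a sum over ways of joining each creator by a *line* to an annihilator on the same site. A line requires equal colours at its ends. The remaining weight is nonnegative and independent of the colours.

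Call the two operators in each bracket of the middle term of Eq. (5) *linked*. A hop with $J_{uv}=J'_{uv}$ has the form $\sum_\sigma c^\dagger_{v\sigma}c_{u\sigma}$, and we may link its two operators too. Colours of linked operators are summed over, and the others are prescribed. Assign the sign $\sigma$ to $c^\dagger_{x\sigma}$ and $-\sigma$ to $c_{x\sigma}$. Every line and every link then requires opposite signs at its ends.

Lines and links form even cycles and open paths of odd length. A cycle has two colourings. A path ends at two unlinked operators. It has one colouring if their signs are opposite, and none otherwise. Reversing all colours on a path preserves the weight.

Take first $K'=K$ and link all hops. Any correlation function of the two copies then has the form
$$\sum_{\mathcal P}\Omega(\mathcal P)\,\mathbf 1[\text{each pair in }\mathcal P\text{ has opposite signs}].\tag{6}$$
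Here $\mathcal P$ runs over pairings of the external operators, and $\Omega\ge0$ does not depend on their colours.

(a) Number the operators $c_u^\dagger,c_v,c_x^\dagger,c_y$ from 1 to 4. Let $\Omega_j$ be the weight of the pairing that joins 1 to $j$. The colourings $({+}{+}{+}{+})$, $({+}{+}{-}{-})$ and $({+}{-}{-}{+})$ give $\Omega_2+\Omega_4$, $\Omega_2+\Omega_3$ and $\Omega_3+\Omega_4$. These are the three terms of Eq. (3), and $|\Omega_4-\Omega_3|\le\Omega_3+\Omega_4$.

(c) Assume $\Delta_L>0$ and take $\mu$ in the plateau. Let $O$ be a monomial with $N$ creators and $N$ annihilators. In Eq. (6), compare $\langle O^\dagger(t)O\rangle$ with $\langle O^\dagger\rangle\langle O\rangle$, obtained by moving $O^\dagger$ to the second copy. Pairings that do not join the two monomials cancel.

In each remaining term, reverse one pair that joins them. The term is then part of a correlation function in which $O$ adds a particle to one copy and removes one from the other. There are finitely many such functions. At $\beta=\infty$ each is bounded by a constant times $e^{-t(E_{N+1}+E_{N-1}-2E_N)}\le e^{-t\Delta_L}$.

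A suitable $O$ maps $\psi$ to a nonzero multiple of any chosen $N$-particle Fock state. Choose one that overlaps a first excited state. The truncated correlation is then at least a positive constant times $e^{-\gamma t}$, so $\gamma\ge\Delta_L$.

(b) Link only the hops inside $S$, and expand $G(y,t;x,0)$. The path starting at $a_x^\dagger$ stays in $S$ and ends at an unlinked operator of negative sign. This operator is one of the following, with $u\in S$ and $v\notin S$:

- the external operator $a_y$;
- $a_u$ in a hop $J_{uv}a_v^\dagger a_u$;
- $a_u'^\dagger$ in a hop $J'_{uv}a_u'^\dagger a'_v$.

Reverse the path. In the three cases we obtain a term of equal weight in the expansion of
$$G'(y,t;x,0),\qquad J_{uv}\!\int\! dt'\,G(y,t;v,t')\,G'(u,t';x,0),\qquad J'_{uv}\!\int\! dt'\,G(y,t;u,t')\,G'(v,t';x,0).$$
The map is injective, since a second reversal undoes it. Integration over $t$ gives Eq. (4). ∎

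### C. Charge gap and susceptibility

Put $W=2\nu\max(U_A,U_B)+|\epsilon|$, and let $d(x,y)$ be the graph distance.

**Lemma 2.** Let $\beta=\infty$, and let $\mu$ lie in the plateau at distance at least $\eta>0$ from its edges. Then $\chi\le W/\eta^2$, $\Delta_L\le W$ and $|\mu|\le3J+W$. If $\bar\chi\ge\chi$ and $\ell=1+\lfloor3eJ\bar\chi\rfloor$, then
$$g(x,y)\le\bar\chi\,e^{-\lfloor d(x,y)/\ell\rfloor}.\tag{7}$$

*Proof.* Let $Q=\sum_xa_x$, and let $\tilde K$ be $K$ minus its ground-state energy. The standard double-commutator sum rule reads
$$\langle Q\tilde KQ^\dagger+Q^\dagger\tilde KQ\rangle=\sum_x\big(-3J+\epsilon_x-\mu+2U_x\langle n_x\rangle\big)\le L^2W.\tag{8}$$
The last step uses $\mu>E_N/N\ge-3J+\min(0,\epsilon)$. This lower bound and the nonnegativity of Eq. (8) give $|\mu|\le3J+W$.

In the sectors $N\pm1$ we have $\tilde K\ge\eta$, so $\tilde K^{-1}\le\tilde K/\eta^2$. By translation invariance and $g\ge0$,
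$$\chi\le L^{-2}\sum_{x,y}g(x,y)=L^{-2}\langle Q\tilde K^{-1}Q^\dagger+Q^\dagger\tilde K^{-1}Q\rangle\le W/\eta^2.$$
Taking $\eta=\Delta_L/2$ and using $\langle QQ^\dagger\rangle\ge2L^2$ in Eq. (8) gives $\Delta_L\le W$.

Let $S_r$ be the ball of radius $r$ about $x$, and set
$$\Phi_r=J\sum_{u\in S_r,\ v\notin S_r,\ u\sim v}\big[g(u,x)+g(v,x)\big].$$
Each bond leaves at most one ball, so $\sum_r\Phi_r\le3J\bar\chi$. Hence
$$\Phi_r\le1/e\quad\text{for some }r<\ell.\tag{9}$$
For $d(x,y)\ge\ell$, Eq. (4) with $K'=K$ and $S=S_r$ gives $g(y,x)\le e^{-1}\max_{d(w,x)\le\ell}g(y,w)$. Iteration proves Eq. (7). ∎

There is also a converse. Since $\hat N$ is conserved, we may sum Eq. (3) over densities and average over $t$. With Eq. (2) this gives
$$\operatorname{Var}\hat N\le 2L^2\,\big(1+\max_x\langle n_x\rangle\big)\,\chi/\beta.\tag{10}$$
If $\chi$ stays bounded as $\beta\to\infty$, all ground states of $K$ therefore have the same particle number. Locally in $(\lambda,\mu)$ only finitely many sectors compete, because $E_M$ grows quadratically. So *the particle number is constant on any connected set of $(\lambda,\mu)$ at each point of which $\chi$ stays bounded.*

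**Lemma 3.** (a) Let $\mu$ lie in the atomic plateau of $(n_A,n_B)$, and define
$$\chi_x^0=\frac{n_x+1}{\epsilon_x+U_xn_x-\mu}+\frac{n_x}{\mu-\epsilon_x-U_x(n_x-1)},$$
where the second term is absent if $n_x=0$. If
$$J<J_c^{(1)}=\frac1{3\sqrt{\chi_A^0\chi_B^0}},\tag{11}$$
then $\mu$ lies in the plateau for every $L$, and $\lambda$ belongs to the lobe $(n_A,n_B)$.

(b) Every point of $\mathcal M_\nu$ has a neighbourhood on which $\Delta_L$ has a uniform positive lower bound for all large $L$.

*Proof.* (a) Use Eq. (4) with $J'=0$ and $S=\{x\}$. The sums $s_x=\sum_yg(y,x)$ obey $s_A\le g'_A(1+3Js_B)$ and $s_B\le g'_B(1+3Js_A)$. The single-site values $g'_x$ tend to $\chi^0_x$ as $\beta\to\infty$. Thus $\chi$ stays bounded throughout the region (11). This region of the $(J,\mu)$ plane is relatively open, connected, independent of $L$, and contains the atomic plateau. The claim follows from Eq. (10).

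(b) Suppose $\Delta_L(\lambda)\ge\delta$ for all large $L$. The plateau midpoints $\mu_L$ are bounded. Cover all but finitely many of them by finitely many intervals $I$ of length $\delta/4$, each containing $\mu_L$ for infinitely many $L$. Let $I'$ be the closed interval of length $\delta/2$ concentric with $I$. If $\mu_L\in I$, Lemma 2 gives $\chi\le64W/\delta^2$ on $I'$.

Set $\bar\chi=65W/\delta^2$. Fix $L_0$ with $\mu_{L_0}\in I$, so large that $L_0>2\ell+2$ for all hoppings near $J$. By continuity at this fixed size, there is a connected neighbourhood $V$ of $\lambda$ such that the torus $L_0$ stays in its plateau, with $\chi\le\bar\chi$, on $V\times I'$.

Apply Eq. (4) with $K$ on a torus $L\ge L_0$ and $K'$ on the torus $L_0$. To do so, identify the ball from Eq. (9) in the two tori, and add the remaining sites of each torus to the other as isolated sites. Summing over $y$ gives $\chi\le\chi'+\chi/2$ at large $\beta$.

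The particle number on the torus $L$ is therefore constant on $V\times I'$. It equals $\nu L^2$ when $\mu_L\in I$, and then $\Delta_L\ge\delta/2$ on $V$. Intersecting the finitely many sets $V$ finishes the proof. ∎

Equation (11) is the first-order GEPLT boundary of Ref. [3].

### D. A corrected twist operator

Let $J>0$. A move $e$ takes an occupation vector $n$ to $n'$ by shifting one boson from $u$ to a neighbour $v$. Put
$$\kappa_e=J\sqrt{n_u(n_v+1)}\,\psi(n)\psi(n'),\qquad\nabla_ef=f(n')-f(n).$$
The weight $\kappa_e$ is unchanged when the move is reversed. For any function $f$ of the occupations,
$$\gamma\operatorname{Var}f\le\langle f\psi|H-E_N|f\psi\rangle=\tfrac12\sum_e\kappa_e|\nabla_ef|^2,\tag{12}$$
where the variance is taken in the distribution $\psi^2$.

For a real bond function $\theta_{uv}=-\theta_{vu}$, define a current and a real function $F_\theta$ of mean zero by
$$j_\theta=J\sum_{(u,v)}\theta_{uv}a_v^\dagger a_u,\qquad F_\theta\,\psi=(H-E_N)^{-1}j_\theta\psi.$$
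This is well defined because $j_\theta$ is antisymmetric, so $j_\theta\psi\perp\psi$. The function $F_\theta$ is the corrector familiar from reversible Markov chains [18].

The identity $\frac12\sum_e\kappa_e\theta_e\nabla_eF=\langle F\psi|j_\theta\psi\rangle$ shows that $\nabla F_\theta$ is the orthogonal projection of $\theta$ onto gradients. Consequently
$$\begin{aligned}D(\theta,\theta')&:=\tfrac12\sum_e\kappa_e(\theta_e-\nabla_eF_\theta)(\theta'_e-\nabla_eF_{\theta'})\\&=\tfrac12\sum_e\kappa_e\theta_e\theta'_e-\langle j_\theta\psi|(H-E_N)^{-1}j_{\theta'}\psi\rangle.\end{aligned}\tag{13}$$
This form is unchanged if $\varphi_v-\varphi_u$ is added to either argument, since that is the gradient of $\sum_x\varphi_xn_x$.

Define $\mathbf b_1,\mathbf b_2$ by $\mathbf b_i\cdot\mathbf e_k=2\pi\delta_{ik}$, and put $\mathbf b_3=-\mathbf b_1-\mathbf b_2$. Rotation by $120^\circ$ permutes these three vectors cyclically. Let $\theta^k_{uv}$ be the scalar product of $\mathbf b_k/L$ with the bond vector from $u$ to $v$. By symmetry, $D=D(\theta^k,\theta^k)$ is independent of $k$. It measures the superfluid stiffness: $D=2\pi^2\partial_\phi^2E_N$ at $\phi=0$, where $\phi$ is a flux through one cycle of the torus.

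With $\mathbf X=\sum_x\mathbf r_xn_x$, the corrected twist operators and their common expectation are
$$f_k=\exp\!\big(i\,\mathbf b_k\cdot\mathbf X/L-iF_{\theta^k}\big),\qquad z=\langle f_1\rangle=\langle f_2\rangle=\langle f_3\rangle.\tag{14}$$

**Lemma 4.** If $z^3$ is real and nonpositive, then $D\ge\frac34\gamma$.

*Proof.* We have $|\nabla_ef_k|\le|\theta^k_e-\nabla_eF_{\theta^k}|$. Equation (12) therefore gives
$$1-|z|^2\le D/\gamma.$$
Since $F_\theta$ is linear in $\theta$ and $\sum_k\mathbf b_k=0$, we have $f_1f_2f_3=1$. Thus $\langle f_1f_2\rangle=\bar z$, and by Cauchy–Schwarz
$$|\bar z-z^2|=|\langle(f_1-z)(f_2-z)\rangle|\le1-|z|^2.$$
If $z^3\le0$, the left side equals $|z|+|z|^2$. This forces $|z|\le\frac12$, so $1-|z|^2\ge\frac34$. ∎

**Lemma 5.** If $\Delta_L>0$, put $\bar\chi=4W/\Delta_L^2$ and $\ell=1+\lfloor3eJ\bar\chi\rfloor$. Then
$$D\le16\pi^2(\nu+1)J^2L^2\,\bar\chi\,e^{1-L/(3\ell)}.\tag{15}$$

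*Proof.* Take $\mu$ at the plateau midpoint. Let $C_p$ be the set of $L$ bonds between the columns $m_1=p$ and $m_1=p+1$. Subtract from $\theta^1$ the gradient of $\varphi_x=\mathbf b_1\cdot\mathbf r_x/L$, with $m_1$ represented in $\{p+1,\dots,p+L\}$. The result is $\pm2\pi$ on $C_p$ and zero elsewhere.

Use $p=0$ in the first argument of Eq. (13) and $p=\lfloor L/2\rfloor$ in the second. The supports are disjoint, so
$$D=-\int_0^\infty\langle j_\theta\psi|e^{-t(H-E_N)}j_{\theta'}\psi\rangle\,dt.$$
The integrand is a sum of $4L^2$ four-point functions, each with a coefficient of modulus $(2\pi J)^2$. Their disconnected parts sum to zero because $\langle j_\theta\rangle=0$.

By Eq. (3), each truncated function is at most a product of two Green functions joining the cuts. Bound one factor by $\nu+1$ using Eq. (2). The time integral of the other is at most $g$. The cuts are at distance at least $\lfloor L/2\rfloor-1\ge L/3$, so Eq. (7) gives Eq. (15). ∎

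## III. The ground-state phase diagram

### A. Separation of the lobes

**Theorem.** Let $n_A+n_B=n_A'+n_B'=\nu$ and $n_A\not\equiv n_A'\pmod 3$.

1. Take any continuous path of parameters $\lambda$ whose ends have $J=0$ and atomic ground states $(n_A,n_B)$ and $(n_A',n_B')$. Let $\mathcal E$ be the largest value of $J$ and $W$ on the path. If $L\ge\max\{9,(\nu+1)^2\}$ and $3\nmid L$, then at some point of the path
$$\Delta_L\le21\,\mathcal E\sqrt{\frac{\ln L}{L}}.\tag{16}$$
2. The lobes $(n_A,n_B)$ and $(n_A',n_B')$ are disjoint. Every path from one to the other contains a point at which $\liminf_L\Delta_L=0$.

*Proof.* For part 1 we may assume $\Delta_L>0$ along the whole path. The ground state is then nondegenerate and continuous, and $z$ is continuous wherever $J>0$.

At $J=0$ define $z$ by Eq. (14) with $F=0$. It is continuous there too, because at fixed $L$
$$\langle F_\theta^2\rangle\le\|j_\theta\psi\|^2/\gamma^2\to0\quad\text{as }J\to0.$$
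In the Fock state $(n_A,n_B)$,
$$\mathbf b_1\cdot\mathbf X/L=\pi\nu L(L-1)+\frac{2\pi L}{3}(n_A+2n_B),$$
and therefore
$$z=e^{2\pi iL(n_A-n_B)/3}.\tag{17}$$
Since $n_A-n_B=2n_A-\nu$ and $3\nmid L$, the ends of the path give different cube roots of unity.

The three rays on which $z^3\le0$ separate these roots from one another. The path must therefore reach one of the rays. At that point $J>0$, by Eq. (17). Lemmas 1(c) and 4 give $D\ge\frac34\Delta_L$ there.

Put $\xi=\Delta_L/\mathcal E$ at this point. Lemma 2 gives $\xi\le1$, so $\ell\le(1+12e)/\xi^2\le34/\xi^2$. Lemma 5 now yields
$$\xi^3\le2300\,(\nu+1)\,L^2\,e^{-L\xi^2/102}.$$
Suppose $\xi^2\ge408\ln L/L$. The left side is then at least $8000L^{-3/2}$, and the right side is at most $2300(\nu+1)L^{-2}$. This is impossible for $L\ge(\nu+1)^2$. Since $\sqrt{408}<21$, Eq. (16) follows.

For part 2, Lemma 3(b) shows that $\mathcal M_\nu$ is relatively open, so its components are path connected. If the two lobes coincided, a path in $\mathcal M_\nu$ would join their atomic limits. By compactness and Lemma 3(b), $\Delta_L$ would have a positive lower bound on that path for all large $L$. This contradicts Eq. (16). The lobes are thus different components, and any path between them leaves $\mathcal M_\nu$. ∎

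### B. The $\epsilon/U$–$J/U$ diagram

From here on we take $U_A=U_B=U$, as in Refs. [2,3].

*Neighbouring lobes never merge.* The theorem applies to every pair $(n_A,n_B)$ and $(n_A+1,n_B-1)$. For $\nu\le5$ and $\epsilon\ge0$, the atomic value of $n_A$ takes at most three consecutive values. All those lobes are therefore pairwise disjoint at every hopping.

*Imbalanced lobes stay away from zero offset.* Inversion about a hexagon centre sends $\epsilon$ to $-\epsilon$, up to a shift of $\mu$. It preserves $\Delta_L$ and exchanges the lobes $(n_A,n_B)$ and $(n_B,n_A)$. A point with $\epsilon=0$ in one would also lie in the other. Hence a lobe with $3\nmid n_A-n_B$ contains no such point. This covers the half-integer lobes $(1,0)$, $(2,1)$ and $(3,2)$. The Lieb–Schultz–Mattis theorem does not give this conclusion, since their filling per cell is an integer [19].

*The gap closes in an explicit window.* Suppose $\mu$ is at distance $h$ from the edges of an atomic plateau of filling $\nu$. Then $\chi^0_x\le(2n_x+1)/h$, and Eq. (11) holds whenever
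$$h>3(\nu+1)J.\tag{18}$$
For $n_B\ge1$, the atomic states $(n_A,n_B)$ and $(n_A+1,n_B-1)$ cross at $\epsilon_0=(n_A-n_B+1)U$. At $\epsilon=\epsilon_0\mp\delta$ with $0<\delta\le U$, their respective plateaus have width $\delta$. Apply Eq. (18) at the midpoints and use the theorem. For every $0<J<U/[6(\nu+1)]$, the charge gap closes at some $\epsilon_c$ with
$$|\epsilon_c-\epsilon_0|\le6(\nu+1)J.\tag{19}$$

At those midpoints, $\chi_A^0=2(n_A+1)/\delta+O(1/U)$ and $\chi_B^0=2n_B/\delta+O(1/U)$. Using Eq. (11) directly therefore sharpens the window to
$$|\epsilon_c-\epsilon_0|\le6J\sqrt{(n_A+1)n_B}\,\big[1+O(J/U)\big].\tag{20}$$
For $(1,1)$ and $(2,0)$ the leading term is about $8.5J$. For comparison, Ref. [5] finds the intervening superfluid at $\epsilon=20J$ in the range $14.0<U/J<25.1$, that is, $-5.1J<\epsilon-U<6.0J$.

### C. Mott islands and expanding lobes

At fixed $m$, changing the lattice depth traces a continuous path $\lambda(V_0)$. If the gas lies in the lobe $(n_A,n_B)$ at one depth and in $(n_A+1,n_B-1)$ at another, the plateau closes at an intermediate depth.

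For $m=0.1$, the deep lattice has $2<\epsilon/U<3$ [3]. By Eq. (18), the gas at $\nu=3$ is then in the lobe $(3,0)$ once $\epsilon-2U>24J$. Any part of the $(2,1)$ lobe met at smaller depth is necessarily cut off from it. The detachment of the island is therefore exact. That this particular path enters the $(2,1)$ lobe at all still rests on Refs. [2,3].

The widening of the $(n,n)$ lobes can also be given error bars. For $0<\epsilon<U$, their atomic plateau has width $U-\epsilon$, and the two adjacent plateaus have width $\epsilon$. Plateaus of different filling cannot overlap. Applying Eq. (18) to all three gives, for every $L$,
$$|\Delta_L-(U-\epsilon)|\le12(n+1)J\qquad\text{if }12(n+1)J<\min(\epsilon,U-\epsilon).\tag{21}$$
Take two depths at which this condition holds. The exact width $\Delta_L/U$ is larger at the second whenever
$$\frac{\epsilon_1}{U_1}-\frac{\epsilon_2}{U_2}>12(n+1)\Big(\frac{J_1}{U_1}+\frac{J_2}{U_2}\Big).$$
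This confirms the mechanism proposed in Ref. [3]. If further deepening carries the path into the lobe $(n+1,n-1)$, the theorem shows that the $(n,n)$ plateau must close first. An expanding lobe is then the deep-lattice side of an island.

## IV. Conclusion

We have proved that Mott lobes of equal filling in the state-dependent hexagonal lattice are separated by a closing of the charge gap whenever their occupations $n_A$ differ modulo three. The result holds at every hopping and allows unequal sublattice repulsions. It replaces the third-order and numerical evidence for this structure of the phase diagram by a theorem, with the finite-size bound (16) and the windows (19) and (20).

The result has limits. It does not locate the lobe tips more precisely than Monte Carlo, and it does not show that the region between the lobes is superfluid or has positive width. It does not separate lobes whose occupations agree modulo three, or exclude an additional featureless insulator [19] at $\epsilon=0$.
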